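\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Qad}{\mathcal Q_{\mathrm{Ad}}}
\newcommand{\Qqm}{\mathcal Q_{\mathrm{qm}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuous Lie quasi-states]{Continuous quasi-states on reductive and perfect Lie algebras}
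\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous Lie quasi-states, Ad-invariant or not, on every real reductive Lie algebra. On a simple Lie algebra each of them is the sum of a linear functional and the directional derivative of a homogeneous quasimorphism, unless the real rank or the rank of a maximal compact subalgebra equals one. In those cases there is an explicit infinite-dimensional family. The same dichotomy holds for perfect Lie algebras. We also prove that perfect Lie algebras and Lie algebras with rigid radical are quasi-state rigid, and that non-rigid solvable Lie algebras without a three-dimensional Heisenberg quotient first occur in dimension five. This answers questions of Entov--Polterovich and of Bj\"orklund--Hartnick.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}
All Lie algebras in this paper are real and finite-dimensional. A \emph{Lie quasi-state} on $\g$ is a function $\zeta:\g\to\R$ whose restriction to each abelian subalgebra is linear. We write $\cQ(\g)$ for the space of continuous Lie quasi-states and $\Qad(\g)$ for the subspace of Ad-invariant ones. If $f$ is a continuous homogeneous quasimorphism on the simply connected group $G$ of $\g$, then its directional derivative $f\circ\exp$ belongs to $\Qad(\g)$. These derivatives form a finite-dimensional space $\Qqm(\g)$, which equals $\Hom(\g,\R)$ when $\g$ is solvable. Following \cite{BH}, we call $\g$ \emph{rigid} if $\Qad(\g)=\Qqm(\g)$.

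The basic classification problem asks when
\begin{equation}\label{Standard}
\cQ(\g)=\g^*+\Qqm(\g).
\end{equation}
Gleason's theorem \cite{Gl} gives \eqref{Standard} for $\fr u(n)$, $n\geq3$. Entov and Polterovich \cite{EP} proved it for $\fr{sp}(2n,\R)$, $n\geq3$, and asked for a description of $\cQ(\g)$ in general. They singled out $\fr{sp}(4,\R)$ and $\fr{sl}_3(\R)$ as open cases. They also showed that on $\fr{sp}(2n,\R)$ continuity cannot be weakened to local boundedness \cite[Theorem 1.2]{EP}.

Bj\"orklund and Hartnick \cite{BH} proved that reductive Lie algebras are rigid, extending the compact and Hermitian cases treated in \cite{EP}. They left open whether \eqref{Standard} holds for further reductive algebras, even compact ones. Beyond the reductive case they proved rigidity of $\C^n\rtimes\fr u(n)$, and \eqref{Standard} for these algebras when $n\geq3$. They showed that an algebra which surjects onto the three-dimensional Heisenberg algebra $\h_3$ is not rigid, and that there is no other obstruction in dimension at most three or for algebras $\R^n\rtimes\R$. We are not aware of later progress on these problems.

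\subsection{The two ranks of a simple Lie algebra}
Let $\s=\fr k\oplus\fr p$ be a Cartan decomposition of a semisimple Lie algebra, and let $\fr t\subset\fr k$ and $\fr a\subset\fr p$ be maximal abelian subspaces. Put
\[
r_e(\s):=\dim\fr t,\qquad r_h(\s):=\dim\fr a .
\]
We say that a simple Lie algebra has \emph{low rank} if $r_e=1$ or $r_h=1$. The algebras with $r_e=1$ are $\fr{su}(2)$, $\fr{sl}_2(\R)$, $\fr{sl}_2(\C)$ and $\fr{sl}_3(\R)$. Hence the algebras of low rank are
\[
\fr{su}(2),\quad \fr{sl}_3(\R),\quad \fr{so}(n,1),\ \fr{su}(n,1),\ \fr{sp}(n,1)\ \ (n\geq2),\quad \fr f_{4(-20)}.
\]

\subsection{Statements of main results}
Our main theorem removes the hypothesis of Ad-invariance from the classification of continuous quasi-states in \cite[Theorem 1.1]{BH}.

\begin{theorem}\label{Main1}
Let $\g$ be reductive. If no simple ideal of $\g$ has low rank, then $\cQ(\g)=\g^*+\Qqm(\g)$. Otherwise $\cQ(\g)$ is infinite-dimensional.
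\end{theorem}

In Theorem \ref{Simple} we also list all continuous quasi-states in low rank, so the classification is complete for reductive algebras. In particular, continuous quasi-states are linear on every compact simple algebra other than $\fr{su}(2)$, and on $\fr{sl}_n(\R)$ for $n\geq4$. The theorem of Entov and Polterovich extends to $\fr{sp}(4,\R)$, whereas $\cQ(\fr{sl}_3(\R))$ is infinite-dimensional. The proof uses neither Gleason's theorem nor that of Entov and Polterovich.

The same answer holds for \emph{perfect} Lie algebras, that is, when $\g=[\g,\g]$. No assumption on the radical is needed.

\begin{theorem}\label{Main2}
Let $\g$ be perfect. If no simple quotient of $\g$ has low rank, then $\cQ(\g)=\g^*\oplus\Qqm(\g)$. Otherwise $\cQ(\g)$ is infinite-dimensional.
\end{theorem}

For instance, on the Euclidean motion algebra $\R^n\rtimes\fr{so}(n)$, $n\geq3$, all continuous quasi-states are linear if and only if $n\geq5$. This case was left open in \cite{BH}.

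We turn to Ad-invariant quasi-states on arbitrary Lie algebras.

\begin{theorem}\label{Main3}
An element of $\Qad(\g)$ lies in $\Qqm(\g)$ if and only if it is linear on every Cartan subalgebra. Moreover, each of the following conditions implies that $\g$ is rigid:
\begin{enumerate}[(i)]
\item $\g$ is perfect;
\item the solvable radical of $\g$ is rigid;
\item the Cartan subalgebras of $\g$ are rigid, for example abelian.
\end{enumerate}
\end{theorem}

Part (ii) answers \cite[Question 1.5]{BH} affirmatively. Part (iii) covers every algebra shown to be rigid in \cite{BH}. In \cite[Question 1.3]{BH} it is asked whether a solvable algebra without quotient $\h_3$ must be rigid. The answer is negative, and adding countably many further obstructions does not help.

\begin{theorem}\label{Main4}
\begin{enumerate}[(i)]
\item A Lie algebra of dimension at most $4$ is rigid if and only if it does not surject onto $\h_3$.
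\item There is a non-rigid solvable Lie algebra of dimension $5$ which does not surject onto $\h_3$.
\item There are uncountably many non-isomorphic non-rigid solvable Lie algebras of dimension $7$ all of whose proper quotients are rigid.
\end{enumerate}
\end{theorem}

We do not obtain a list of all rigid solvable algebras. Proposition \ref{TwoStep} shows that already for two-step nilpotent algebras this problem contains that of deciding whether $\cQ(\g)=\g^*$ for an arbitrary $\g$.

\subsection{Organization of the paper}
Section \ref{SecRed} contains the classification for reductive algebras. Section \ref{SecPerf} treats perfect algebras and proves Theorems \ref{Main2} and \ref{Main3}(i). The remaining statements are proved in Section \ref{SecSolv}. The algebraic result behind Theorems \ref{Main1} and \ref{Main2} is established in the appendix, which does not depend on the other sections.

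\section{The reductive case}\label{SecRed}

Quasi-states on a direct sum are sums of quasi-states on the summands. Pullback along a surjective homomorphism preserves each of the classes $\cQ$, $\Qad$ and $\Qqm$ \cite[Lemmas 2.1 and 3.7]{BH}. Thus it suffices to classify quasi-states on simple algebras.

\subsection{Jordan decompositions}
Let $\s$ be semisimple. An element $X$ is \emph{elliptic} (resp.\ \emph{hyperbolic}) if $\ad X$ is semisimple with imaginary (resp.\ real) eigenvalues. It then has the same property in every finite-dimensional representation. Each $X\in\s$ is uniquely a sum $X_e+X_h+X_n$ of commuting elliptic, hyperbolic and nilpotent elements, so every quasi-state satisfies
\begin{equation}\label{Jordan}
\zeta(X)=\zeta(X_e)+\zeta(X_h)+\zeta(X_n).
\end{equation}
On an abelian subalgebra the maps $X\mapsto X_e$ and $X\mapsto X_h$ are linear and have abelian image. An abelian subalgebra consisting of elliptic (resp.\ hyperbolic) elements is conjugate into $\fr t$ (resp.\ $\fr a$).

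We use the following result of \cite[Theorem 2.3 and Lemma 2.1]{BH}.
\begin{itemize}
\item[(Q)] One has $\Qad(\s)=\Qqm(\s)$. Restriction to the centre $\z(\fr k)$ of $\fr k$ maps this space isomorphically onto $\z(\fr k)^*$. Its elements vanish on $[\fr k,\fr k]$ and on all hyperbolic and all nilpotent elements.
\end{itemize}

\begin{lemma}\label{Nilp}
If $\zeta\in\cQ(\s)$ vanishes on all elliptic elements, or on all hyperbolic elements, then it vanishes on all nilpotent elements.
\end{lemma}

\begin{proof}
By the Jacobson--Morozov theorem \cite[Theorem 10.3]{Kn}, a nilpotent $E\neq0$ belongs to an $\fr{sl}_2(\R)$-triple $(E,H,F)$. For $\eps>0$ the element $E-\eps F$ is elliptic and $E+\eps F$ is hyperbolic. Let $\eps\to0$.
\end{proof}

\subsection{Linearization along adjoint orbits}
We work in a generality that will also serve for Section \ref{SecPerf}.

\begin{definition}\label{Adm}
Let $\g$ be perfect with $H^2(\g,\R)=0$, and let $\s=\s_1\oplus\dots\oplus\s_m$ be a Levi subalgebra with simple ideals $\s_i$. A subalgebra $\fr c=\fr c_1\oplus\dots\oplus\fr c_m$ with $\fr c_i\subset\s_i$ is \emph{admissible} if it is abelian, $\dim\fr c_i\geq2$ for all $i$, and its elements are either all elliptic or all hyperbolic.
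\end{definition}

By Whitehead's lemma, the assumptions on $\g$ hold for semisimple algebras. The idea of differentiating a quasi-state along adjoint orbits appears in \cite{EP}, where it is combined with a smoothing argument. We use distributions instead.

\begin{proposition}\label{Lin}
Let $\fr c\subset\g$ be admissible and let $\zeta\in\cQ(\g)$. There is $\ell\in\g^*$ such that
\[
(\zeta-\ell)(\Ad(g)H)=(\zeta-\ell)(H)\qquad(g\in G,\ H\in\fr c).
\]
\end{proposition}

\begin{proof}
Let $M$ be the space of real distributions on $G$, on which $\g$ acts by left-invariant vector fields. Its invariants $M^\g$ are the constants. Define $f:\fr c\to M$ by
\[
f(H)(g):=\zeta(\Ad(g)H).
\]
This map is linear because each $\Ad(g)\fr c$ is abelian. If $[X,H]=0$, then $f(H)$ is invariant under right translation by $\exp(\R X)$, so $Xf(H)=0$. By Theorem \ref{Frame} there is a linear map $\Phi:\g\to M$ such that $Y\Phi(X)=\Phi([Y,X])$ for all $X,Y\in\g$ and $f(H)-\Phi(H)$ is constant for each $H\in\fr c$.

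Choose a basis $(X_j)$ of $\g$ and write $\Ad(g^{-1})X=\sum_j a_j(g)X_j$. The derivative of $g\mapsto\Ad(g^{-1})X$ along $Y$ is $-[Y,\Ad(g^{-1})X]$. By the product rule, every $Y$ annihilates the distribution $\sum_ja_j\Phi(X_j)$. It is therefore a constant $\ell(X)$, depending linearly on $X$. Inverting the matrix of $\Ad(g^{-1})$, we find that $\Phi(X)$ is the function $g\mapsto\ell(\Ad(g)X)$. The proposition follows.
\end{proof}

\begin{corollary}\label{Normalize}
\begin{enumerate}[(i)]
\item Let $\g$ and $\s$ be as in Definition \ref{Adm}, with $r_e(\s_i)\geq2$ for all $i$. For every $\zeta\in\cQ(\g)$ there are $\ell\in\g^*$ and a pullback $\mu$ of an element of $\Qqm(\s)$ such that $\zeta-\ell-\mu$ vanishes on $\Ad(G)\fr t$.
\item Let $\s$ be simple with $r_h(\s)\geq2$. For every $\zeta\in\cQ(\s)$ there is $\ell\in\s^*$ such that $\zeta-\ell$ vanishes on all hyperbolic elements.
\item Let $\s$ be simple with $r_h(\s)\neq1$. If $\zeta\in\cQ(\s)$ vanishes on all elliptic elements, then $\zeta=0$.
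\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Proposition \ref{Lin} with $\fr c=\fr t$. The linear functional $(\zeta-\ell)|_{\fr t}$ is invariant under the Weyl group of $\fr k$, so it vanishes on $\fr t\cap[\fr k,\fr k]$. By (Q) it agrees on $\fr t$ with an element of $\Qqm(\s)$. Let $\mu$ be the pullback of this element.

(ii) Apply Proposition \ref{Lin} with $\fr c=\fr a$. The functional $(\zeta-\ell)|_{\fr a}$ is invariant under the restricted Weyl group and hence is zero.

(iii) If $r_h=0$, every element is elliptic. If $r_h\geq2$, choose $\ell$ as in (ii). By Lemma \ref{Nilp}, both $\zeta$ and $\zeta-\ell$ vanish on nilpotent elements. These elements span a non-zero ideal, hence $\s$, so $\ell=0$. Now all three terms in \eqref{Jordan} vanish.
\end{proof}

\subsection{Quasi-states in low rank}
Let $\s$ be simple, and suppose that $r_\tau(\s)=1$ for some $\tau\in\{e,h\}$. Let $\rho(X)$ be the spectral radius of $\ad X_\tau$. This is the largest absolute value of the imaginary parts (if $\tau=e$) or real parts (if $\tau=h$) of the eigenvalues of $\ad X$. Hence $\rho$ is continuous. The set
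\[
\mathcal O:=\{H\in\s\mid H=H_\tau,\ \rho(H)=1\}
\]
is the union of the adjoint orbits of two semisimple elements $\pm H_0$. It is therefore a closed submanifold of positive dimension. For $\rho(X)>0$ put $\pi(X):=X_\tau/\rho(X)\in\mathcal O$.

The map $\pi$ is continuous. Indeed, the spectrum of $\ad X/\rho(X)$ lies in a fixed finite union of parallel lines, horizontal if $\tau=e$ and vertical if $\tau=h$, each passing through one eigenvalue of $\ad H_0$. Let $F$ be the locally constant function on a neighbourhood of these lines that takes this eigenvalue as its value. Then $\ad\pi(X)=F(\ad X/\rho(X))$ in the holomorphic functional calculus.

Fix a norm on $\s$ and define
\[
m(H):=\min\{\|X\|\mid X_\tau=H\}\qquad(H\in\mathcal O).
\]
We have $0<m(H)\leq\|H\|$. Each sublevel set $\{m\leq C\}$ is compact, being the image under $\pi$ of $\{X\mid\rho(X)=1,\ \|X\|\leq C\}$. Let $C_{sl}(\mathcal O)$ be the space of continuous odd functions $\psi:\mathcal O\to\R$ such that $\psi(H)/m(H)\to0$ as $m(H)\to\infty$. It contains all compactly supported continuous odd functions, so it is infinite-dimensional. For $\psi\in C_{sl}(\mathcal O)$ set
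\[
\zeta_\psi(X):=\begin{cases}\rho(X)\,\psi(\pi(X)),&\rho(X)>0,\\ 0,&\rho(X)=0.\end{cases}
\]
This is an analogue of the formula for quasi-states on $\R^n\rtimes\R$ in \cite[Theorem 3.3]{BH}.

\begin{proposition}\label{Low}
The map $\psi\mapsto\zeta_\psi$ is an isomorphism from $C_{sl}(\mathcal O)$ onto
\[
\cQ_\tau(\s):=\{\zeta\in\cQ(\s)\mid\zeta(X)=\zeta(X_\tau)\text{ for all }X\in\s\}.
\]
\end{proposition}

\begin{proof}
Since $\psi$ is odd, $\zeta_\psi$ is linear on each line, and clearly $\zeta_\psi(X)=\zeta_\psi(X_\tau)$. On an abelian subalgebra the map $X\mapsto X_\tau$ is linear, and its image has dimension at most $r_\tau=1$. Thus $\zeta_\psi$ is a quasi-state.

It is continuous where $\rho>0$. For each $\eps>0$ there is $C_\eps$ with $|\psi|\leq\eps m+C_\eps$. Since $\rho(X)m(\pi(X))\leq\|X\|$, we obtain
\[
|\zeta_\psi(X)|\leq\eps\|X\|+C_\eps\rho(X).
\]
This gives continuity at the zeros of $\rho$. The map is injective because $\zeta_\psi|_{\mathcal O}=\psi$.

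Conversely, let $\zeta\in\cQ_\tau(\s)$ and $\psi:=\zeta|_{\mathcal O}$. Only the growth condition needs proof. Suppose that $m(H_j)\to\infty$, and choose $X_j$ with $(X_j)_\tau=H_j$ and $\|X_j\|=m(H_j)$. Every limit point $X$ of the unit vectors $X_j/\|X_j\|$ has $\rho(X)=0$, and hence $\zeta(X)=0$. Therefore $\psi(H_j)/m(H_j)=\zeta(X_j/\|X_j\|)\to0$.
\end{proof}

\subsection{Classification on simple Lie algebras}
The next theorem, together with Proposition \ref{Low}, implies Theorem \ref{Main1}.

\begin{theorem}\label{Simple}
Let $\s$ be a simple Lie algebra.
\begin{enumerate}[(i)]
\item If $\s$ does not have low rank, then $\cQ(\s)=\s^*\oplus\Qqm(\s)$.
\item If $r_h(\s)=1$ and $r_e(\s)\geq2$, then $\cQ(\s)=\s^*\oplus\Qqm(\s)\oplus\cQ_h(\s)$.
\item If $\s=\fr{sl}_3(\R)$, then $\cQ(\s)=\s^*\oplus\cQ_e(\s)$.
\item If $\s$ is $\fr{su}(2)$ or $\fr{sl}_2(\R)$, then $\cQ(\s)$ consists of all continuous functions that are linear on each line. If $\s=\fr{sl}_2(\C)$, it consists of all continuous functions that are $\R$-linear on each complex line.
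\end{enumerate}
\end{theorem}

\begin{proof}
In cases (i) and (ii), Corollary \ref{Normalize}(i) reduces us to a quasi-state $\zeta$ that vanishes on elliptic elements. In case (i) it is zero by Corollary \ref{Normalize}(iii). In case (ii) it lies in $\cQ_h(\s)$ by Lemma \ref{Nilp} and \eqref{Jordan}. In case (iii), Corollary \ref{Normalize}(ii) reduces us to a quasi-state that vanishes on hyperbolic elements, and this lies in $\cQ_e(\s)$ for the same reason.

The sums are direct. For compact $\s$ we have $\Qqm(\s)=0$. Otherwise the nilpotent elements span $\s$, and all summands other than $\s^*$ vanish on them. Moreover, elements of $\cQ_h(\s)$ vanish on $\fr k$, while non-zero elements of $\Qqm(\s)$ do not.

In case (iv) the centralizer of a non-zero element is the real, respectively complex, line through it.
\end{proof}

\section{Perfect Lie algebras}\label{SecPerf}

In this section $\g=\n\rtimes\s$ is a Levi decomposition of a perfect Lie algebra. The radical $\n=[\g,\n]$ is then nilpotent. The $\s$-module $V:=\n/[\n,\n]$ satisfies $V=[\s,V]$, since $V/[\s,V]$ is an abelian quotient of $\g$.

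\subsection{Jordan pairs}
Let $H_0\in\s$ be semisimple. A \emph{Jordan pair over $H_0$} is a pair $(H,Y)$ with $H\in\exp(\ad\n)H_0$, $Y\in\n$ and $[H,Y]=0$. We recall the standard existence argument.

\begin{lemma}\label{Pairs}
For every $Y_0\in\n$ there is a Jordan pair $(H,Y)$ over $H_0$ with $H+Y=H_0+Y_0$. The image of $Y$ in $V$ is the projection of the image of $Y_0$ to the kernel of $H_0$ along $[H_0,V]$.
\end{lemma}

\begin{proof}
Let $(\n^j)$ be the lower central series. Consider $H_0+Y'+R$ with $Y'\in\n$, $[H_0,Y']=0$ and $R\in\n^j$. Write $R=R_0+[H_0,A]$ with $R_0,A\in\n^j$ and $[H_0,R_0]=0$. Then $e^{\ad A}$ maps our element into $H_0+Y'+R_0+\n^{j+1}$. Starting with $Y'=0$ and $R=Y_0$, finitely many such steps prove the first claim. For the second, note that the image of $H-H_0$ lies in $[H_0,V]$ and that the image of $Y$ is killed by $H_0$.
\end{proof}

The following proposition concerns arbitrary continuous functions. This is what allows an induction, since a quasi-state that descends to a quotient need not be a quasi-state there.

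\begin{proposition}\label{Constant}
Let $\eta:\g\to\R$ be continuous, and suppose that $\eta(H+Y)=\eta(Y)$ for all Jordan pairs $(H,Y)$. Then $\eta$ is constant.
\end{proposition}

\begin{proof}
We use induction on $\dim\n$. If $\n=0$, then $\eta=\eta(0)$ on the dense set of semisimple elements.

For $\n\neq0$ it suffices to find a non-zero ideal $J\subset\n$ of $\g$ such that $\eta$ is invariant under translation by $J$. Indeed, Jordan pairs in $\g/J$ lift to Jordan pairs in $\g$, because $\ad H$ is semisimple, so the induced function satisfies the hypothesis. By Lemma \ref{Pairs} and continuity, invariance need only be checked at points $H+Y$, where $(H,Y)$ is a Jordan pair over a regular element of $\s$. Let $\z$ be the centre of $\n$.

\medskip\noindent\textsc{Case 1:} $J:=[\s,\z]\neq0$.

Let $(H,Y)$ be a Jordan pair over $H_0$ and let $v\in\z$. Then $e^{\ad v}H=H+[v,H_0]$ also forms a Jordan pair with $Y$. By Lemma \ref{Pairs},
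\begin{equation}\label{Shift1}
\eta(H_0+Y_0+[v,H_0])=\eta(H_0+Y_0)\qquad(Y_0\in\n).
\end{equation}
Replace $(H_0,v)$ by $(\eps H_0,v/\eps)$ and let $\eps\to0$. This gives $\eta(Y_0+[v,H_0])=\eta(Y_0)$. As semisimple elements span $\s$, the function $\eta|_\n$ is $J$-invariant.

Now write $v\in J$ as $v_0+[v_1,H_0]$ with $v_0,v_1\in J$ and $[v_0,H_0]=0$. Using \eqref{Shift1} and the Jordan pair $(H,Y+v_0)$, we get
\[
\eta(H+Y+v)=\eta(H+Y+v_0)=\eta(Y+v_0)=\eta(Y)=\eta(H+Y).
\]

\medskip\noindent\textsc{Case 2:} $[\s,\z]=0$.

Here $\z$ is central in $\g$, and $\n\neq\z$ because $[\s,V]=V\neq0$. Put
\[
\z_2:=\{Q\in\n\mid[Q,\n]\subset\z\},\qquad J:=[\z_2,\n].
\]
Then $J$ is a non-zero central ideal of $\g$, and $[\z_2,[\n,\n]]=0$. If $(H,Y)$ is a Jordan pair and $Q\in\z_2$, then $e^{\ad Q}Y-Y$ is central. Hence $(e^{\ad Q}H,Y)$ is a Jordan pair too, and
\begin{equation}\label{Shift2}
\eta\bigl(H+Y+[Q,H]+\tfrac12[Q,[Q,H]]\bigr)=\eta(H+Y).
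\end{equation}

Fix a regular element $H_0\in\s$, and let $\n_0:=\{Y_0\in\n\mid[H_0,Y_0]\in[\n,\n]\}$. Take $Y_0\in\n_0$, $P\in[H_0,\n]$ and $\eps\neq0$. By Lemma \ref{Pairs} we can write $\eps H_0+Y_0+P=H+Y$ for a Jordan pair with $H\equiv\eps H_0+P$ modulo $[\n,\n]$. Consequently
\[
[Q,H]=\eps[Q,H_0]+[Q,P],\qquad[Q,[Q,H]]=\eps[Q,[Q,H_0]].
\]
Letting $\eps\to0$ in \eqref{Shift2} yields $\eta(Y_0+P+[Q,P])=\eta(Y_0+P)$. Now replace $(Q,P)$ by $(Q/\delta,\delta P)$ and let $\delta\to0$ to obtain
\[
\eta(Y_0+[Q,P])=\eta(Y_0).
\]
Since $J\subset\n_0$, it follows that $\eta|_{\n_0}$ is invariant under $J_0:=[\z_2,[H_0,\n]]$.

We claim that $J_0=J$. Let $\n':=\{P\in\n\mid[\z_2,P]\subset J_0\}$. For $A\in\s$, $Q\in\z_2$ and $P\in\n$ we have $[Q,[A,P]]=[[Q,A],P]$, so $\n'$ is an $\s$-submodule. It contains $[\n,\n]+[H_0,\n]$. The kernel of the action of $\s$ on $\n/\n'$ is an ideal containing the regular element $H_0$, so it is all of $\s$. Since $V=[\s,V]$, we get $\n'=\n$, which proves the claim.

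Finally, a Jordan pair $(H,Y)$ over $H_0$ has $Y\in\n_0$. For $Z\in J$ we conclude that
\[
\eta(H+Y+Z)=\eta(Y+Z)=\eta(Y)=\eta(H+Y).\qedhere
\]
\end{proof}

\begin{corollary}\label{Levi}
If $\g$ is perfect and $\zeta\in\cQ(\g)$ vanishes on $\Ad(G)\s$, then $\zeta=0$.
\end{corollary}

\begin{proof}
For a Jordan pair we have $\zeta(H+Y)=\zeta(H)+\zeta(Y)=\zeta(Y)$. Apply Proposition \ref{Constant} and use $\zeta(0)=0$.
\end{proof}

\subsection{Rigidity and classification}

\begin{proof}[Proof of Theorem \ref{Main3}(i)]
Let $\zeta\in\Qad(\g)$. By (Q), its restriction to $\s$ lies in $\Qqm(\s)$. The pullback of this restriction belongs to $\Qqm(\g)$ and agrees with $\zeta$ on $\Ad(G)\s$. By Corollary \ref{Levi} it equals $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
If $\g$ has a simple quotient of low rank, pull back the quasi-states of Proposition \ref{Low}. Assume from now on that it has none, and let $\zeta\in\cQ(\g)$.

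Suppose first that $H^2(\g,\R)=0$. Choose $\ell$ and $\mu$ as in Corollary \ref{Normalize}(i), and put $\zeta':=\zeta-\ell-\mu$. For $g\in G$, the restriction of $\zeta'\circ\Ad(g)$ to each simple ideal of $\s$ vanishes on elliptic elements. It is therefore zero by Corollary \ref{Normalize}(iii). The simple ideals commute, so $\zeta'$ vanishes on $\Ad(G)\s$. Corollary \ref{Levi} gives $\zeta=\ell+\mu$.

In general, let $q:\widetilde\g\to\g$ be the universal central extension. The algebra $\widetilde\g$ is finite-dimensional and perfect, it has the same simple quotients as $\g$, and $H^2(\widetilde\g,\R)=0$; see \cite[Section 7.9]{We}. Hence $\zeta\circ q=\ell+\mu$, where $\ell$ is linear and $\mu$ is pulled back from $\Qqm(\s)$. Both $\zeta\circ q$ and $\mu$ vanish on $\ker q$. So does $\ell$, which therefore descends to $\g$.

The sum is direct because an Ad-invariant linear functional on a perfect algebra is zero.
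\end{proof}

\section{Semidirect products and solvable examples}\label{SecSolv}

\subsection{A criterion in terms of Cartan subalgebras}
Let $\g=\fr r\rtimes\s$ be a Levi decomposition of an arbitrary Lie algebra. We use the following facts from \cite[Chapter VII, \S\S2--3]{Bo}. The regular elements are dense in $\g$, and the generalized kernel of $\ad X$ is a Cartan subalgebra for regular $X$. The Cartan subalgebras of a quotient are the images of those of $\g$. In a solvable algebra all Cartan subalgebras are conjugate.

\begin{proposition}\label{Cartan}
Let $\eta:\g\to\R$ be a continuous Ad-invariant function which vanishes on $\s$ and is linear on every Cartan subalgebra. Then $\eta\in\Hom(\g,\R)$.
\end{proposition}

\begin{proof}
We use induction on $\dim\fr r$, the case $\fr r=0$ being trivial. We first show that $\eta$ is linear on every abelian ideal $A$ and that
\begin{equation}\label{AbIdeal}
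\eta(X+v)=\eta(X)+\eta(v)\qquad(X\in\g,\ v\in A).
\end{equation}
Let $X$ be regular, let $\h$ be its Cartan subalgebra, and let $p:A\to A\cap\h$ be the Fitting projection of $\ad X$. There is $w\in A$ with $[w,X]=v-p(v)$. Then $e^{\ad w}(X+p(v))=X+v$, whence
\[
\eta(X+v)=\eta(X)+\eta(p(v)).
\]
Replacing $X$ by $\eps X$ does not change $p$, so letting $\eps\to0$ gives $\eta(v)=\eta(p(v))$. Thus $\eta|_A$ is linear, and \eqref{AbIdeal} follows by density.

The kernel of $\eta|_A$ is an ideal of $\g$. If it is non-zero for some $A$, then $\eta$ descends to the quotient by \eqref{AbIdeal}, and induction applies. We may therefore assume that every non-zero abelian ideal is a line on which $\eta$ does not vanish.

Let $\R Z$ be such an ideal, with $\eta(Z)=1$. Invariance of $\eta$ forces $Z$ to be central. If $\fr r=\R Z$, then $\g=\s\oplus\R Z$ and \eqref{AbIdeal} finishes the proof. Otherwise choose an ideal $J\subset\fr r$ of $\g$ containing $Z$ such that $J/\R Z$ is non-zero and abelian. As $\dim J\geq2$, the ideal $J$ is not abelian, so $[Y,X]=Z$ for some $X,Y\in J$. But then $e^{\ad Y}X=X+Z$, which contradicts $\eta(X+Z)=\eta(X)+1$.
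\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main3}]
A homogeneous quasimorphism is a homomorphism on each nilpotent subgroup. Hence elements of $\Qqm(\g)$ are linear on Cartan subalgebras. Conversely, let $\zeta\in\Qad(\g)$ be linear on Cartan subalgebras. Subtract the pullback of $\zeta|_\s\in\Qqm(\s)$ and apply Proposition \ref{Cartan}. This shows that $\zeta\in\Qqm(\g)$.

Part (iii) follows, since an Ad-invariant continuous quasi-state on a rigid nilpotent algebra is linear.

For (ii) we recall the shape of a Cartan subalgebra $\h$, which goes back to Dixmier \cite{Di}. Its image $\h_\s$ in $\s$ is a Cartan subalgebra, and $\h$ is a Cartan subalgebra of the solvable algebra $\fr b=\fr r\rtimes\h_\s$. Since $\h_\s$ is abelian and acts semisimply, any Cartan subalgebra of its centralizer in $\fr b$ is a Cartan subalgebra of $\fr b$ \cite[Chapter VII, \S2, Proposition 10]{Bo}. So $\h$ is conjugate to $\h_\s\oplus\h_{\fr r}$, where $\h_{\fr r}\subset\fr r$ commutes with $\h_\s$.

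If $\fr r$ is rigid, then every $\zeta\in\Qad(\g)$ is linear on $\fr r$. It is also linear on $\h_\s$, and it is additive on commuting pairs. Hence it is linear on $\h_\s\oplus\h_{\fr r}$, and by invariance on $\h$.
\end{proof}

\subsection{Minimal non-rigid algebras}
Let $(W,\omega)$ be a non-zero symplectic vector space and let $D\in\fr{sp}(W)$ be invertible. Define a solvable Lie algebra
\[
\g_D:=\R X\oplus\R Y\oplus W\oplus\R Z
\]
by the relations
\[
[X,Y]=Z,\qquad[X,w]=Dw,\qquad[w,w']=\omega(w,w')Z\qquad(w,w'\in W),
\]
with $Z$ central and $[Y,W]=0$. The Jacobi identity holds because $\ad X$ is a derivation of the two-step nilpotent algebra $\R Y\oplus W\oplus\R Z$.

\begin{proposition}\label{Examples}
The algebra $\g_D$ is not rigid, but all of its proper quotients are.
\end{proposition}

\begin{proof}
The abelianization of $\g_D$ is $\R X\oplus\R Y$. An abelian subalgebra cannot surject onto it, because
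\[
[X+w+zZ,\ Y+w'+z'Z]=Dw'+(1+\omega(w,w'))Z
\]
is never zero. Thus any continuous function on $\R^2$ that is linear on lines through the origin pulls back to an element of $\Qad(\g_D)$. Such a function need not be linear.

The centre of $\g_D$ is $\R Z$, and every non-zero ideal contains it. Indeed, suppose an ideal contains $xX+yY+w+zZ\notin\R Z$. Bracket this element with $Y$ if $x\neq0$, with a suitable element of $W$ if $x=0$ and $w\neq0$, and with $X$ otherwise. The result is a non-zero multiple of $Z$.

In $\g_D/\R Z$ the images of $X$ and $Y$ span an abelian Cartan subalgebra. So every proper quotient has abelian Cartan subalgebras, and Theorem \ref{Main3}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
(i) An algebra with quotient $\h_3$ is not rigid \cite{BH}. Conversely, let $\g$ be non-rigid with $\dim\g\leq4$. If $\g$ were not solvable, its radical would have dimension at most one, contrary to Theorem \ref{Main3}(ii). By Theorem \ref{Main3}(iii), $\g$ has a non-abelian Cartan subalgebra $\h$.

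If $\g=\h$, then $\g$ is $\h_3$, $\h_3\oplus\R$ or the four-dimensional filiform algebra, and each of these surjects onto $\h_3$. Otherwise $\h\cong\h_3$ and $\dim\g=4$. The Fitting complement of $\h$ is then an $\h$-invariant line, hence an ideal with quotient $\h_3$.

(ii) Take $\g_D$ with $\dim W=2$. Its proper quotients are rigid, and $\h_3$ is not.

(iii) Take $\dim W=4$ and let $D$ have eigenvalues $\pm1,\pm\lambda$ with $\lambda>1$. The non-zero eigenvalues of the adjoint operator of a generic element of $\g_D$ are proportional to those of $D$. Hence $\lambda$ is an isomorphism invariant.
\end{proof}

\subsection{Two-step nilpotent algebras}
For a Lie algebra $\g$, let $N(\g)$ be the vector space $\g\oplus\g$ with the bracket
\[
[(X,X'),(Y,Y')]:=(0,[X,Y]).
\]
This algebra is nilpotent of step at most two.

\begin{proposition}\label{TwoStep}
There is an isomorphism $\Qad(N(\g))/\Hom(N(\g),\R)\cong\cQ(\g)/\g^*$.
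\end{proposition}

\begin{proof}
The second summand is central, and two elements commute exactly when their first components do. Hence the continuous quasi-states on $N(\g)$ are the functions $(X,X')\mapsto\zeta(X)+\ell(X')$ with $\zeta\in\cQ(\g)$ and $\ell\in\g^*$. The adjoint group acts by $(X,X')\mapsto(X,X'+[Y,X])$. So such a function is invariant if and only if $\ell([\g,\g])=0$. It is a homomorphism if and only if, in addition, $\zeta$ is linear.
\end{proof}

By Theorem \ref{Simple}, $N(\fr{su}(3))$ is rigid and $N(\fr{sl}_3(\R))$ is not, although their complexifications are isomorphic. If $\g$ is a direct sum of $k$ copies of $\fr{sp}(4,\R)$, then the quotient in Proposition \ref{TwoStep} has dimension $k$. Thus for solvable algebras $\Qad/\Hom$ can have any finite dimension, which answers a question in \cite[Remark 3.8]{BH}.

\appendix
\section{Infinitesimal frame functions}

Let $\g$ be perfect with $H^2(\g,\R)=0$, and let $\fr c\subset\g$ be admissible in the sense of Definition \ref{Adm}. Let $M$ be any real $\g$-module, possibly of infinite dimension.

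\begin{definition}
A linear map $f:\fr c\to M$ is an \emph{infinitesimal frame function} if $Xf(H)=0$ whenever $X\in\g$ and $H\in\fr c$ commute.
\end{definition}

Restrictions of module maps $\g\to M$ have this property, and so do linear maps into the invariants $M^\g$. These account for all examples.

\begin{theorem}\label{Frame}
For every infinitesimal frame function $f$ there is a $\g$-module map $\Phi:\g\to M$ such that $f(H)-\Phi(H)\in M^\g$ for all $H\in\fr c$.
\end{theorem}

Write $\g_\C=\bigoplus_\lambda\g_\lambda$ for the weight decomposition under $\fr c$. The weights lie in a real vector space $\Lambda$, which is $\fr c^*$ in the hyperbolic case and $i\fr c^*$ in the elliptic case. In particular, the kernel of a non-zero weight is a real hyperplane in $\fr c$. The rank hypothesis enters through the following lemma.

\begin{lemma}\label{Gen}
Let $0\neq\lambda\in\Lambda$ and $\mu\in\R\lambda$. Then $\g_\mu$ is spanned by brackets $[A,B]$ with $A\in\g_\alpha$, $B\in\g_\beta$, $\alpha+\beta=\mu$ and $\alpha,\beta\notin\R\lambda$.
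\end{lemma}

\begin{proof}
Put $\fr l:=\bigoplus_{\alpha\in\R\lambda}\g_\alpha$ and $\fr q:=\bigoplus_{\alpha\notin\R\lambda}\g_\alpha$. Since $\g_\C=\fr l\oplus\fr q$ and $[\fr l,\fr q]\subset\fr q$, the space $I:=\fr q+[\fr q,\fr q]$ is an ideal. It is stable under complex conjugation.

The algebra $\fr c_i$ has dimension at least two and acts faithfully on $\s_i$. So the weights in $(\s_i)_\C$ do not all lie in $\R\lambda$. Hence $I$ meets $\s_i$ non-trivially and therefore contains it. The quotient $\g_\C/I$ is then both solvable and perfect, so $I=\g_\C$. Now take the component of weight $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Frame}]
We work in $M_\C$. Let $\fr m:=\bigoplus_{\lambda\neq0}\g_\lambda$. By Lemma \ref{Gen} we have $\g_\C=\fr m+[\fr m,\fr m]$, so a vector killed by $\fr m$ is invariant.

For $E\in\g_\lambda$, the linear map $H\mapsto Ef(H)$ vanishes on $\ker\lambda$. Thus $\g_0$ annihilates $f(\fr c)$, and there is a linear map $w:\fr m\to M_\C$ with
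\[
Ef(H)=-\lambda(H)w(E)\qquad(E\in\g_\lambda,\ \lambda\neq0,\ H\in\fr c).
\]

\medskip\noindent\textsc{Claim 1:} If $E\in\g_\lambda$ and $X\in\g_\mu$ with $\lambda\neq0$ and $\lambda+\mu\neq0$, then
\begin{equation}\label{C1}
Xw(E)=w([X,E]).
\end{equation}

Suppose first that $\mu=0$ or $\mu\notin\R\lambda$. Choose $H\in\fr c$ with $\mu(H)=0$ and $\lambda(H)\neq0$. Then $Xf(H)=0$, so $XEf(H)=[X,E]f(H)$. Dividing by $-\lambda(H)$ gives \eqref{C1}.

For $\mu\in\R\lambda$ we may assume that $X=[A,B]$ as in Lemma \ref{Gen}. The weights $\alpha$ and $\beta+\lambda$ are linearly independent, since neither lies in $\R\lambda$ while their sum is a non-zero element of $\R\lambda$. The same holds for $\beta$ and $\alpha+\lambda$. By the first case,
\begin{align*}
Xw(E)&=Aw([B,E])-Bw([A,E])\\
&=w([A,[B,E]])-w([B,[A,E]])=w([X,E]).
\end{align*}

\medskip\noindent\textsc{Claim 2:} If $E\in\g_\lambda$ and $X\in\g_{-\lambda}$ with $\lambda\neq0$, then
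\begin{equation}\label{C2}
Xw(E)=-Ew(X),\qquad YXw(E)=w([Y,[X,E]])\quad(Y\in\fr m).
\end{equation}

The first identity follows from $[X,E]f(H)=0$ with $\lambda(H)\neq0$. For the second, let $Y\in\g_\nu$ with $\nu\neq0$. If $\nu\notin\R\lambda$, Claim 1 gives
\[
YXw(E)=[Y,X]w(E)+Xw([Y,E])=w([[Y,X],E])+w([X,[Y,E]]),
\]
which equals $w([Y,[X,E]])$. If $\nu\in\R\lambda$, we may assume that $Y=[A,B]$ as in Lemma \ref{Gen}. With $Z:=[X,E]$, the case just treated and Claim 1 give
\[
YXw(E)=Aw([B,Z])-Bw([A,Z])=w([Y,Z]).
\]

\medskip
By Lemma \ref{Gen}, $\g_0$ has a basis consisting of brackets $[X,E]$ as in Claim 2. Fix such a presentation for each basis vector. Extend $w$ to a linear map $\Psi:\g_\C\to M_\C$ by setting $\Psi([X,E]):=Xw(E)$ on this basis, and define
\[
\gamma(Y,X):=Y\Psi(X)-\Psi([Y,X]).
\]

\medskip\noindent\textsc{Claim 3:} $\gamma$ is an alternating $2$-cocycle with values in the invariants of $M_\C$.

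By \eqref{C1} and \eqref{C2}, $\gamma$ vanishes on $\g_\mu\times\g_\lambda$ unless $\mu+\lambda=0$. By \eqref{C2}, for $Y\in\g_{-\lambda}$ and $X\in\g_\lambda$ with $\lambda\neq0$, the vector $\gamma(Y,X)$ equals $-\gamma(X,Y)$ and is killed by $\fr m$. Thus $\gamma(\fr m,\g_\C)$ consists of invariants.

The definition of $\gamma$ gives, for all $A,B,X\in\g_\C$,
\[
\gamma([A,B],X)=A\gamma(B,X)-B\gamma(A,X)+\gamma(A,[B,X])-\gamma(B,[A,X]).
\]
Taking $A,B\in\fr m$, we see that all values of $\gamma$ are invariant. The identity therefore reduces to
\begin{equation}\label{C3}
\gamma([A,B],X)=\gamma(A,[B,X])-\gamma(B,[A,X]).
\end{equation}
It remains to check antisymmetry on $\g_0\times\g_0$. Let $X\in\g_0$, $A\in\g_\alpha$ and $B\in\g_{-\alpha}$ with $\alpha\neq0$. Using \eqref{C3} twice, together with antisymmetry on $\g_\alpha\times\g_{-\alpha}$, we obtain
\begin{align*}
\gamma(X,[A,B])&=\gamma([X,A],B)+\gamma(A,[X,B])\\
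&=\gamma(B,[A,X])-\gamma(A,[B,X])=-\gamma([A,B],X).
\end{align*}
So $\gamma$ is alternating, and \eqref{C3} is the cocycle identity. This proves Claim 3.

\medskip
Since $H^2(\g,\R)=0$, there is a linear map $b$ from $\g_\C$ to the invariants of $M_\C$ with $\gamma(Y,X)=b([Y,X])$. Then $\Phi:=\Psi+b$ is a module map. For $H\in\fr c$ and $E\in\g_\lambda$ with $\lambda\neq0$ we have $\lambda(H)b(E)=\gamma(H,E)=0$. Hence $\Phi=w$ on $\fr m$, and
\[
E\bigl(f(H)-\Phi(H)\bigr)=-\lambda(H)w(E)-\Phi([E,H])=0.
\]
Thus $f(H)-\Phi(H)$ is invariant. The real part of $\Phi|_\g$ is the required map.
\end{proof}

\end{document}
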